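\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\AJ}{\underline{A/J}}
\newcommand{\uker}{\underline{\ker}}
\newcommand{\ucok}{\underline{\operatorname{coker}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Inf}{Inf}

\title[A short computation of the $KU_G$-local sphere]
{A short computation of the $KU_G$-local sphere for finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

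\begin{document}

\begin{abstract}
We give a short proof of Li's computation of the $\Z$-graded homotopy Mackey functors of $L_{KU_G}S_G$ for a finite abelian group $G$. Passing to Borel theories at the outset turns the problem into one about the $K(1)$-local cohomotopy of classifying spaces. At the prime $2$, we solve the extension problems in degrees $0$ and $8d+1$ by closed formulas, whose main input is one cannibalistic class for the Klein four-group. The formula in degree $8d+1$ contains a term that is missing from the earlier computation. Finally, we deduce Li's splitting of $KU_G/p$-localization, for an arbitrary finite group, from the idempotents of the Burnside ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The height-one part of the stable stems is organized by the $KU$-local sphere, whose homotopy groups were found by Adams--Baird and Ravenel \cite{Bou,Rav}. For a finite group $G$, its equivariant counterpart is the localization $L_{KU_G}S_G$ of the sphere at equivariant complex $K$-theory. Balderrama \cite{Bal} treated $G=C_2$ at the prime $2$. For $p$-groups with $p$ odd, the homotopy Mackey functors were computed by Bonventre--Guillou--Stapleton \cite{BGS} in degree zero and by Carawan--Field--Guillou--Mehrle--Stapleton \cite{CFGMS} in all degrees. Li \cite{Li} then computed them for every finite abelian group. The new difficulty in that case consists of extension problems at the prime $2$.

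Li's proof, the only one we know of, builds a fiber sequence of genuine $G$-spectra from equivariant Adams operations and analyzes its fixed points with the tom Dieck splitting. The extensions are resolved on generators, using the classification of Brauer relations \cite{BD}, an example of Szymik \cite{Szy}, a further study of relations mod $2$, and a separate computation for $C_4$. The odd-primary and rational parts are taken from \cite{BGS,CFGMS}.

In this paper we keep the usual plan of working one prime at a time and gluing, but we quote none of these results. The inputs are the classical theorems collected in Section~\ref{sec:prelim}, and only non-equivariant Adams operations occur.

\subsection{Statement of main results}

Let $A(K)$ be the Burnside ring of a finite group $K$, and let $J(K)$ be the kernel of the linearization $A(K)\to RU(K)$, $x\mapsto\CC[x]$. As $K$ runs over the subgroups of $G$, these groups form Mackey functors $\underline A_G$ and $\underline J_G$, with quotient $\AJ_G$. We write $\underline X(K)$ for the value of a Mackey functor at $G/K$. If $P$ and $N$ have coprime orders, each subgroup of $P\times N$ is a product $K\times Q$. Mackey functors for $P$ and $N$ then have an external product, $(\underline X\otimes\underline Y)(K\times Q)=\underline X(K)\otimes\underline Y(Q)$.

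The first step removes genuine equivariance from the problem.

\begin{proposition}[Proposition~\ref{prop:reduction}]\label{intro:reduction}
Let $G$ be a finite abelian group with Sylow $p$-subgroup $N_p$, and let $R=L_{KU/p}S$. Then
\[
\upi_kL_{KU_G/p}S_G\cong\upi_kL_{KU_{N_p}/p}S_{N_p}\otimes\AJ_{G/N_p},
\]
and the first factor is the Mackey functor $K\mapsto R^{-k}(BK)$.
\end{proposition}

The first factor is an extension of $\uker_p\{k\}$ by $\ucok_p\{k+1\}$, the kernel and cokernel of $\psi^g-1$ on the $p$-adic $K$-theory of classifying spaces. These are listed in Lemma~\ref{lem:psi}. Both are nonzero only when $p=2$ and $k=0$ or $k=8d+1$. In these degrees the extensions are encoded by maps $\theta$ and $\theta_{8d+1}$, which come from the Hurewicz map.

For an abelian $2$-group $K$, let $O(K)$ be the cokernel of realification $RU(K)\to RO(K)$. It is the $\mathbb F_2$-vector space on the real characters $K\to\{\pm1\}$, and is written $RO(K;\RR)/2$ in \cite{Li}. Define additive maps $\lambda,\ell\colon A(K)\to O(K)$ by
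\[
\lambda([K/H])=\RR[K/H]=\sum_{\chi\colon K/H\to\{\pm1\}}\chi,
\qquad
\ell([K/H])=\log_2[K:H]\cdot\lambda([K/H]),
\]
and let $I(K)$ be the kernel of $\lambda$ on $A(K)/2$. The map $\ell$ governs both extensions.

\begin{proposition}[Propositions~\ref{prop:theta} and~\ref{prop:theta1}]\label{intro:theta}
For $j\in J(K)$ and $x\in I(K)$,
\[
\theta(j)=\ell(j)\,\eta,
\qquad
\theta_{8d+1}(x)=\ell(x)\,\eta^2u^d+\sum_Hm_H(x)\,z_H .
\]
Here $u\in\pi_8KO$ is the Bott class, and $H$ runs over the subgroups with $K/H$ cyclic of order at least $4$. The integer $m_H(x)$ is the multiplicity in $\CC[x]$ of a character with kernel $H$, and $z_H$ is the element of order two in the cyclic summand of $\ucok_2\{8d+2\}(K)$ indexed by $H$.
\end{proposition}

Gluing the primes gives the main theorem of \cite{Li}.

\begin{theorem}[{\cite[Theorem 1.4]{Li}}]\label{thm:main}
Let $G$ be a finite abelian group with Sylow subgroups $N_p$. As $G$-Mackey functors,
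\[
\upi_kL_{KU_G}S_G\cong
\begin{cases}
\dfrac{\underline A_{N_2}\oplus\underline O_{N_2}\{\eta\}}{\{j-\theta(j):j\in\underline J_{N_2}\}}\otimes\AJ_{G/N_2} & k=0,\\[10pt]
0 & k=-1,\\[2pt]
\Q/\Z\otimes\prod_p\bigl(\ucok_p\{0\}\otimes\AJ_{G/N_p}\bigr) & k=-2,\\[2pt]
\prod_p\upi_kL_{KU_G/p}S_G & \text{otherwise.}
\end{cases}
\]
The factors in the last line are given by Propositions~\ref{intro:reduction} and~\ref{prop:summary}.
\end{theorem}

The other theorem of \cite{Li} splits $L_{KU_G/p}X$, for any finite group, into localizations at equivariant Morava $K$-theories. We give a short proof of it as Theorem~\ref{thm:split}. We do not revisit the intermediate results of \cite{Li} on nilpotent groups or the $RO(G)$-graded application.

\begin{remark}
Our formula for $\theta$ agrees with Li's values on generators. Our formula for $\theta_{8d+1}$ differs from \cite[Lemma 5.10]{Li} by a term in $O(K)$. Remark~\ref{rem:correction} shows that this term is forced by the degree-zero computation. The statement of Theorem~\ref{thm:main} is not affected.
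\end{remark}

\begin{remark}
The Borel description of the $KU_G/p$-local sphere appears in \cite{Bal} for $C_2$. In general it appears in \cite[Section 7]{Li}, where it is obtained after the main computation; here we verify it directly and start from it. The logarithm in $\ell$ was suggested by the computation of $K(1)$-local cardinalities by Carmeli and Yuan \cite{CY}, although we do not use their theorem. For $j\in J(K)$, the coefficient of $\chi$ in $\ell(j)$ is the $2$-adic valuation, mod $2$, of the regulator constant $\mathcal C_j(\chi)$ of \cite{DD}.
\end{remark}

\subsection{Outline}
Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:borel} proves Proposition~\ref{intro:reduction}. Section~\ref{sec:pgroup} treats abelian $p$-groups for all $p$ and proves Proposition~\ref{intro:theta}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:morava} proves the splitting.

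\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant stable homotopy theory}

General references are \cite{tD,LMS}. The marks $x\mapsto|x^H|$ identify $A(G)\otimes\Q$ with $\prod_{(H)}\Q$, and $J(G)$ consists of the elements whose marks vanish at all cyclic subgroups. The homotopy of the rational sphere $(S_G)_\Q$ is $\underline A_G\otimes\Q$, in degree zero. For groups $P$ and $N$ of coprime orders,
\begin{equation}\label{eq:AJ}
\AJ_P\otimes\AJ_N\cong\AJ_{P\times N}.
\end{equation}
Indeed, the same formula holds for $\underline A$ and $\underline{RU}$, and $\AJ$ is the image of a map between these torsion-free functors.

The geometric fixed point functors $\Phi^H$ are exact and symmetric monoidal, and together they detect equivalences. An element $x\in A(G)=\pi_0^GS_G$ acts on $\Phi^HX$ by its mark $|x^H|$. Let $\mathcal F_{H\not\subset}$ be the family of subgroups containing no conjugate of $H$. For a normal subgroup $C$, the functor $\Phi^C\colon\mathrm{Sp}^G\to\mathrm{Sp}^{G/C}$ has the right adjoint
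\[
\Xi_CY=\widetilde{E\mathcal F}_{C\not\subset}\wedge\Inf_{G/C}^GY
\]
\cite[II.9]{LMS}. The spectrum $\Phi^H\Xi_CY$ is $\Phi^{H/C}Y$ if $C\subset H$, and is trivial otherwise.

By \cite[Proposition 7.7.7]{tD}, $\Phi^HKU_G$ is $KU\otimes\Z[1/n,\zeta_n]$ if $H$ is cyclic of order $n$, and is trivial if $H$ is not cyclic. Hence, for a $G$-spectrum $X$:
\begin{enumerate}
\item[(A)] $X$ is $KU_G/p$-acyclic if and only if $\Phi^CX$ is $KU/p$-acyclic for all cyclic $C$ of order prime to $p$;
\item[(B)] $KU_G\wedge X$ is rationally trivial if and only if $\Phi^CX$ is rationally trivial for all cyclic $C$.
\end{enumerate}

\subsection{The $K(1)$-local sphere}

Fix a prime $p$ and put $R=L_{KU/p}S$. For odd $p$, let $E=KU_p^\wedge$ and let $g$ be a primitive root mod $p^2$. For $p=2$, let $E=KO_2^\wedge$ and $g=-3$. Then $g$ topologically generates $1+4\Z_2$, and $\psi^g=\psi^3$ on $E$. In both cases there is a fiber sequence
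\begin{equation}\label{eq:fiber}
\Sigma^{-1}E\xrightarrow{\ \partial\ }R\longrightarrow E\xrightarrow{\ \psi^g-1\ }E
\end{equation}
\cite[\S4]{Bou}. Its maps are $\pi_*R$-linear, being maps of $KU/p$-local spectra.

Let $\beta\in\pi_2KU$ and $u\in\pi_8KO$ be the Bott classes. The operation $\psi^g$ is multiplicative and commutes with realification $\mathbf r$ and complexification $\mathbf c$. It sends $\beta$ to $g\beta$ and a line bundle to its $g$-th power. The fiber of $\mathbf c\colon KO\to KU$ is $\Sigma KO$. For $p=2$ we have $\pi_{8d+1}R\cong(\Z/2)^2$ for all $d\in\Z$ \cite[Theorem 8.15]{Rav}. We fix a lift $\mu_d\in\pi_{8d+1}R$ of $\eta u^d$; it has order two.

\subsection{Classifying spaces and Thom classes}

For an abelian $p$-group $K$, the completion theorem \cite{AS} and the description of equivariant coefficient rings in \cite{Seg} give
\begin{equation}\label{eq:AS}
\begin{aligned}
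(KU_p^\wedge)^{-k}(BK)&=\bigoplus_\chi\pi_kKU_p^\wedge\cdot\chi,\\
(KO_p^\wedge)^{-k}(BK)&=\bigoplus_{\chi=\bar\chi}\pi_kKO_p^\wedge\cdot\chi\ \oplus\bigoplus_{\{\chi,\bar\chi\},\ \chi\ne\bar\chi}\mathbf r\bigl(\pi_kKU_p^\wedge\cdot\chi\bigr).
\end{aligned}
\end{equation}
Here $\chi$ runs over the characters $K\to\CC^\times$, and $\mathbf r$ is injective on each of the indicated summands. Transfers correspond to induction of representations.

For an oriented real bundle $\zeta$ of rank $2m$, let $\rho^3(\zeta)$ be the class associated with the virtual real representation of $SO(2m)$ whose character is $\prod_{i=1}^m(z_i+1+z_i^{-1})$. The class $\rho^3$ takes sums to products. It has odd rank, so it is a unit in $KO_2^\wedge$-cohomology. Bott's formula says that the $KO$-Thom class $t_\zeta$ of a $\mathrm{Spin}(8)$-bundle satisfies
\begin{equation}\label{eq:bott}
\psi^3t_\zeta=\rho^3(\zeta)\,t_\zeta
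\end{equation}
\cite{Bott}, \cite[\S5]{AdII}. Expanding the character for $m=2$ gives
\begin{equation}\label{eq:rank4}
\rho^3(\zeta)=\Lambda^2\zeta+\zeta-1\qquad\text{if $\zeta$ has rank $4$.}
\end{equation}

\section{$L_{KU_G/p}S_G$ as a product of Borel theories}\label{sec:borel}

In this section $G=P\times N$ is a finite abelian group with Sylow $p$-subgroup $P$. For a finite group $\Gamma$, let $b_\Gamma R=F(E\Gamma_+,\Inf_1^\Gamma R)$. This ring $\Gamma$-spectrum represents $X\mapsto R^*(X_{h\Gamma})$. For $C\subset N$ put $R_C=\Xi_C\,b_{G/C}R$, so that
\begin{equation}\label{eq:RC}
[X,R_C]^G\cong R^0\bigl((\Phi^CX)_{hG/C}\bigr).
\end{equation}

\begin{lemma}\label{lem:borel}
The unit map $S_G\to\prod_CR_C$, where $C$ runs over the cyclic subgroups of $N$, is a $KU_G/p$-localization.
\end{lemma}

\begin{proof}
If $X$ is $KU_G/p$-acyclic, then $\Phi^CX$ is $KU/p$-acyclic by (A), and so are its homotopy orbits. Thus $R_C$ is local by \eqref{eq:RC}.

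The map $\Phi^C(S_G\to R_C)$ is the $KU/p$-equivalence $S\to R$. By (A), it remains to show that $\Phi^{C'}R_C\simeq*$ for $C'\subset N$ different from $C$. This is clear unless $C\subsetneq C'$. In that case $\Phi^{C'}R_C\simeq\Phi^\Gamma b_\Gamma R$, where $\Gamma=C'/C$ is nontrivial and of order prime to $p$. The free orbit $[\Gamma/1]$ maps to the unit $|\Gamma|$ of the ring $\pi_0^\Gamma b_\Gamma R=R^0(B\Gamma)\cong\pi_0R$, so it acts invertibly on $\Phi^\Gamma b_\Gamma R$. It also acts by its mark at $\Gamma$, which is zero.
\end{proof}

\begin{proposition}\label{prop:reduction}
The Mackey functor $\upi_kL_{KU_P/p}S_P$ is $K\mapsto R^{-k}(BK)$, and
\[
\upi_kL_{KU_G/p}S_G\cong\upi_kL_{KU_P/p}S_P\otimes\AJ_N.
\]
For $k=0$, the Hurewicz map of $G$ is the product of that of $P$ with the projection $\underline A_N\to\AJ_N$.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:borel} for $N=1$. For $C\subset N$, let $\underline Z_C$ be the $N$-Mackey functor with value $\Z_{(p)}$ at the subgroups containing $C$ and value $0$ elsewhere. Between nonzero values, its restrictions are identities and its transfers multiply by the index.

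By \eqref{eq:RC}, the group $\pi_k^{K\times Q}R_C$ vanishes unless $C\subset Q$. If $C\subset Q$, it is
\[
R^{-k}(BK\times B(Q/C))\cong R^{-k}(BK).
\]
This identification commutes with restriction and transfer in $K$. It turns restriction in $Q$ into the identity, and hence, by the double coset formula, transfer in $Q$ into multiplication by the index. All conjugations act trivially. Therefore $\upi_kR_C\cong R^{-k}(B-)\otimes\underline Z_C$. The Hurewicz map sends $x\otimes y\in A(K)\otimes A(Q)$ to $|y^C|$ times the image of $x$.

The marks at cyclic subgroups define an injection of Mackey functors $\AJ_N\to\prod_C\underline Z_C$. It becomes onto after localizing at $p$, because the matrix $(|(Q/C')^C|)$, indexed by cyclic $C,C'\subset Q$, is triangular with diagonal entries $[Q:C]$. Now take the product over $C$ and apply Lemma~\ref{lem:borel}.
\end{proof}

\section{The computation for abelian $p$-groups}\label{sec:pgroup}

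In this section $K$ is an abelian $p$-group. Let $\uker_p\{k\}(K)$ and $\ucok_p\{k\}(K)$ be the kernel and cokernel of $\psi^g-1$ on $E^{-k}(BK)$. They are the invariants and coinvariants of $\Z_p^\times$, so they do not depend on the choice of $g$. From \eqref{eq:fiber} we obtain exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow\ucok_p\{k+1\}(K)\xrightarrow{\ \partial\ }R^{-k}(BK)\longrightarrow\uker_p\{k\}(K)\longrightarrow0.
\end{equation}
These sequences, and the Hurewicz map $h\colon A(K)\to R^0(BK)$, are natural for restriction, inflation and transfer.

Call $H\subset K$ \emph{cocyclic} if $K/H$ is cyclic. Put $D_K=1\in A(K)$, and for a proper cocyclic subgroup $H$ put
\[
D_H=[K/H]-[K/H^+],\qquad\text{where }|H^+/H|=p.
\]
Then $\CC[D_H]$ is the sum of the characters with kernel $H$. For $x=\sum_La_L[K/L]$, each character with kernel $H$ occurs in $\CC[x]$ with the same multiplicity $m_H(x)=\sum_{L\subset H}a_L$. Hence the $D_H$ form a basis of $A(K)/J(K)$.

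\begin{lemma}\label{lem:psi}
\textup{(1)} The group $\ucok_p\{k\}(K)$ has one cyclic summand for each cocyclic subgroup $H$. With $q=[K:H]$, this summand is
\[
\begin{cases}
\Z_p/nq & q>2,\ k=2n,\\
\Z_p/(g^n-1) & q=1,\ p\text{ odd},\ k=2n,\\
\Z_2/2k & q\le2,\ p=2,\ k\equiv0 \bmod 4,\\
\Z/2 & q\le2,\ p=2,\ k\equiv1,2 \bmod 8,\\
0 & \text{otherwise.}
\end{cases}
\]
\textup{(2)} Linearization identifies $\AJ\otimes\Z_p$ with $\uker_p\{0\}$. For $p=2$,
\[
\uker_2\{8d+1\}=\ucok_2\{8d+1\}=\underline O\{\eta u^d\},\qquad\uker_2\{8d+2\}=\underline O\{\eta^2u^d\}.
\]
All other kernels vanish.
\end{lemma}

\begin{proof}
Group the summands of \eqref{eq:AS} according to $H=\ker\chi$. If $q\le2$, there is one character with kernel $H$, and $\psi^g$ fixes it. It contributes the kernel and cokernel of $\psi^g-1$ on $\pi_kE$.

Suppose $q>2$. Fix $\chi$ with kernel $H$, and let $f$ be the order of $g$ mod $q$. The characters $\chi^{g^i}$, $0\le i<f$, are all those with kernel $H$ if $p$ is odd, and one from each conjugate pair if $p=2$. So the part of $E^{-k}(BK)$ indexed by $H$ is zero for odd $k$. For $k=2n$ it is identified, through $\mathbf r$ if $p=2$, with
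\[
U_\chi=\Z_p\{\beta^n\chi^{g^i}:0\le i<f\}\cong\Z_p[t]/(t^f-g^{nf}),\qquad t=\psi^g.
\]
The cokernel of $t-1$ is $\Z_p/(g^{nf}-1)$. This equals $\Z_p/nq$, since $g^f$ topologically generates $1+q\Z_p$. For $n\neq0$ the cokernel is finite, so $t-1$ is injective. For $n=0$ the kernel is spanned by the sum of the basis elements, which is the image of $D_H$.

Finally, multiplication by $\eta u^d$ or $\eta^2u^d$ on $\underline{RO}$ is a map of Mackey functors. It factors through $\underline O$ because $\eta\cdot\mathbf r=0$.
\end{proof}

\subsection{The extension in degree $0$}

In this subsection and the next, $p=2$. By \eqref{eq:ses} there is a unique map $\theta\colon J(K)\to O(K)\{\eta\}$ with $h(j)=\partial\theta(j)$. It commutes with restriction, inflation and transfer.

Let $V=C_2\times C_2$. Given $L\subset T\subset K$ with $T/L\cong V$, let $L_1,L_2,L_3$ be the subgroups strictly between $L$ and $T$, and put
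\[
X_{T,L}=[K/L_1]+[K/L_2]+[K/L_3]-[K/L]-2[K/T].
\]
For $K=V$ call this element $X_V$. Its mark is $-2$ at $V$ and $0$ at the proper subgroups, so $X_V\in J(V)$. In general $X_{T,L}=\Tr_T^K\Inf_{T/L}^TX_V\in J(K)$. The statement about $J(K)$ in the next lemma is an elementary case of the Tornehave--Bouc theorem; see \cite{BD}.

\begin{lemma}\label{lem:span}
The $X_{T,L}$ span $J(K)$. Together with the $D_H$ for $[K:H]\ge4$, they span $I(K)$. The map $\lambda$ is onto.
\end{lemma}

\begin{proof}
Modulo smaller orbits, $[K/L]$ equals $D_L$ if $L$ is cocyclic, and equals some $-X_{T,L}$ otherwise. So the $D_H$ and the $X_{T,L}$ span $A(K)$. The first claim follows, as the $D_H$ are independent modulo $J(K)$. The map $\lambda$ kills the $X_{T,L}$ and the $D_H$ with $[K:H]\ge4$, and it sends the remaining $D_H$ to the basis of $O(K)$. This gives the other two claims.
\end{proof}

The following is \cite[Lemma 5.5]{Li}, where the nonvanishing is quoted from \cite[Example 5.1]{Szy}. Our first paragraph is the reduction used in \cite{Li}. We then prove the nonvanishing by the method of \cite{AdII} for detecting the image of the $J$-homomorphism.

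\begin{lemma}\label{lem:klein}
Let $W=\RR[V]$. Then $\theta(X_V)=W\eta$.
\end{lemma}

\begin{proof}
The class $\theta(X_V)$ restricts to zero on the kernel of each nontrivial character $\chi$, so its coefficients at $1$ and at $\chi$ agree. It is therefore $0$ or $W\eta$. Suppose that it is zero, that is, $h(X_V)=0$.

The map $-1\colon S^W\to S^W$ has degree $(-1)^{[V:H]}$ on $H$-fixed points, so it represents $1+X_V\in A(V)$. Let $\gamma$ be the M\"obius line bundle, and consider the virtual bundle $\xi=\gamma\otimes W-W$ over $S^1\times BV$. It is obtained from $W-W$ over $[0,1]\times BV$ by gluing the two ends with $-1$ on the first copy of $W$. Its Thom spectrum $M\xi$ is thus the mapping torus of $1+X_V$ acting on $\Sigma^\infty BV_+$. In other words, there is a cofiber sequence
\[
\Sigma^\infty BV_+\xrightarrow{\ X_V\ }\Sigma^\infty BV_+\longrightarrow M\xi.
\]
Since $h(X_V)=0$, the class $1\in R^0(BV)$ extends over $M\xi$. The image of an extension in $E^0(M\xi)$ is a Thom class fixed by $\psi^3$. Moreover, the ring
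\[
E^0(S^1\times BV)=E^0(BV)\oplus E^{-1}(BV)
\]
is spanned over $\Z_2$ by real line bundles, by \eqref{eq:AS} and the identity $\eta=\gamma-1$. So $\psi^3$ fixes this ring, and by the Thom isomorphism it fixes all of $E^0(M\xi)$.

The bundle $W$ is orientable of rank $4$, so $w_1(\gamma\otimes W)=4w_1(\gamma)=0$ and
\[
w_2(\gamma\otimes W)=w_2(W)+3w_1(W)w_1(\gamma)+6w_1(\gamma)^2=w_2(W).
\]
Hence $(\gamma\otimes W)\oplus W$ and $W\oplus W$ admit $\mathrm{Spin}(8)$-structures, and their difference is $\xi$. By \eqref{eq:bott}, the operation $\psi^3$ multiplies the resulting Thom class of $\xi$ by $\rho^3(\gamma\otimes W)/\rho^3(W)$. This quotient must be $1$. But $\Lambda^2(\gamma\otimes W)=\Lambda^2W$, so \eqref{eq:rank4} gives
\[
\rho^3(\gamma\otimes W)-\rho^3(W)=(\gamma-1)W=W\eta\neq0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:theta}
For all $j\in J(K)$ we have $\theta(j)=\ell(j)\eta$. In particular, $\theta(X_{T,L})$ is $\eta$ times the sum of the real characters of $K$ that are trivial on $L$.
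\end{proposition}

\begin{proof}
The map $\ell$ commutes with inflation, and for $x\in A(T)$ we have
\begin{equation}\label{eq:elltr}
\ell(\Tr_T^Kx)=\Tr_T^K\bigl(\ell(x)+\log_2[K:T]\,\lambda(x)\bigr).
\end{equation}
So $\ell$ commutes with transfer on the kernel of $\lambda$. By Lemma~\ref{lem:span} it is enough to treat $j=X_V$. In $O(V)$ we have $\ell(X_V)=\sum_{\chi\ne1}(1+\chi)=W$, and Lemma~\ref{lem:klein} applies. The last claim follows from $\Tr_T^K\Inf_{T/L}^TW=\RR[K/L]$.
\end{proof}

\subsection{The extension in degree $8d+1$}

Put $n=4d+1$. The map $A(K)/2\to R^{-8d-1}(BK)$, $x\mapsto h(x)\mu_d$, lifts the surjection $x\mapsto\lambda(x)\eta u^d$ onto $\uker_2\{8d+1\}(K)$. The equation $h(x)\mu_d=\partial\theta_{8d+1}(x)$ therefore defines a natural map
\begin{equation}\label{eq:target}
\theta_{8d+1}\colon I(K)\longrightarrow\ucok_2\{8d+2\}(K)=O(K)\{\eta^2u^d\}\oplus\bigoplus_H\Z/[K:H].
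\end{equation}
Here $H$ runs over the cocyclic subgroups of index at least $4$. Let $z_H$ be the element of order two in the summand indexed by $H$.

Let $R_\CC$ be the fiber of $\psi^g-1$ on $KU_2^\wedge$. Complexification induces a map $\mathbf c\colon R\to R_\CC$ that commutes with $\partial$. We need the complex $e$-invariant of $\mu_d$. It was computed by Adams \cite{AdIV} for $d\ge0$, and we give a proof for all $d$.

\begin{lemma}\label{lem:e}
In $\pi_{8d+1}R_\CC=\Z/4\{\partial\beta^n\}$ we have $\mathbf c(\mu_d)=\partial(2\beta^n)$.
\end{lemma}

\begin{proof}
Since $2\mu_d=0$, it is enough to show that $\mathbf c(\mu_d)\ne0$. Let $F\simeq\Sigma KO_2^\wedge$ be the fiber of $KO_2^\wedge\to KU_2^\wedge$. Then $\psi^g-1$ induces a self-map $\varphi$ of $F$, whose fiber is the fiber of $R\to R_\CC$. The boundary map embeds $\pi_{2n}KU_2^\wedge$ in $\pi_{8d+1}F\cong\Z_2$. So $\varphi$ acts on this group by $g^n-1$, which is injective. If $\mathbf c(\mu_d)$ were zero, then $\eta u^d$ would be the image of a class in $\pi_{8d+1}F$ killed by $\varphi$, and so would be zero.
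\end{proof}

\begin{proposition}\label{prop:theta1}
For all $x\in I(K)$,
\[
\theta_{8d+1}(x)=\ell(x)\,\eta^2u^d+\sum_Hm_H(x)\,z_H.
\]
\end{proposition}

\begin{proof}
\emph{The component indexed by $H$.} Fix $\chi$ with kernel $H$. We have $\mathbf c(\eta^2)=0$, and $\mathbf c\mathbf r(\beta^n\chi')=\beta^n(\chi'-\bar\chi')$ for every character $\chi'$. So this component can be read off by complexifying and projecting to $U_\chi/(\psi^g-1)$. By Lemma~\ref{lem:e},
\[
\mathbf c(h(x)\mu_d)=\partial\bigl(2\beta^n\CC[x]\bigr).
\]
The component is therefore $2m_H(x)s$, where $s=\sum_i\beta^n\chi^{g^i}\in U_\chi$. Now $(\psi^g-1)s=(g^n-1)s$ is a unit multiple of $4s$. As $\psi^g-1$ is injective on $U_\chi$ and $s$ is not divisible by $2$, the class of $s$ has order exactly $4$. Hence $2s=z_H$.

\emph{The component in $O(K)$.} Write it as $(\ell(x)+\delta(x))\eta^2u^d$. We must show that $\delta=0$. Inflations and extensions of a non-real character are non-real, so inflation and transfer preserve both $O(K)\{\eta^2u^d\}$ and its complement in \eqref{eq:target}. With \eqref{eq:elltr}, this shows that $\delta\colon I(K)\to O(K)$ commutes with inflation and transfer. For $j\in J(K)$, Proposition~\ref{prop:theta} gives
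\[
h(j)\mu_d=\partial(\ell(j)\eta)\,\mu_d=\partial(\ell(j)\eta^2u^d),
\]
so $\delta(j)=0$. Each $D_H$ with $[K:H]\ge4$ equals $\Tr_T^K\Inf_{T/H}^TD$, where $T/H\cong C_4$ and
\[
D=[C_4/1]-[C_4/C_2].
\]
By Lemma~\ref{lem:span} it remains to prove that $\delta(D)=0$.

Take $K=C_4\times C_2=\langle a\rangle\times\langle b\rangle$ and $T=\langle a^2,b\rangle$. Let $\alpha_1,\alpha_2\colon K\to C_4$ be the retractions with kernels $\langle b\rangle$ and $\langle a^2b\rangle$. Then $\alpha_i^*D=[K/\ker\alpha_i]-[K/T]$ and $\Tr_{C_4}^KD=[K/1]-[K/\langle a^2\rangle]$, so
\begin{equation}\label{eq:identity}
\alpha_1^*D+\alpha_2^*D-\Tr_{C_4}^KD=X_{T,1}.
\end{equation}
Real characters kill $a^2$, so $\alpha_1^*=\alpha_2^*$ on $O(C_4)$. Applying $\delta$ to \eqref{eq:identity} thus gives $\Tr_{C_4}^K\delta(D)=0$. This transfer is injective on $O(C_4)$, since it sends each real character to the sum of its two extensions, both of which are real. Hence $\delta(D)=0$.
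\end{proof}

\begin{remark}\label{rem:correction}
According to \cite[Lemma 5.10]{Li}, $\theta_{8d+1}([K/H]+[K/H'])$ has no component in $O(K)$ when $H$ and $H'$ have the same image in $K/2K$. This cannot hold in general. All three terms on the left of \eqref{eq:identity} have that form mod $2$. On the other hand, $\theta_{8d+1}(X_{T,1})=\theta(X_{T,1})\,\eta u^d$ is $\eta^2u^d$ times the sum of the four real characters, by Proposition~\ref{prop:theta} or by \cite[Lemma 5.6]{Li}. For $C_4$, with sign character $\sigma$, the missing term is $\ell(D)\eta^2u^d=(1+\sigma)\eta^2u^d$. In the notation of \cite[Appendix A]{Li}, the transfer of $a_\epsilon$ is $2c+B_1+B_\sigma$ rather than $2c$. The components indexed by $H$ in \eqref{eq:target} agree with those of \cite{Li}, as do the values in \cite[Lemma 5.11]{Li}.
\end{remark}

\subsection{Summary}

For an abelian $2$-group $P$, put
\[
\underline M_P=\bigl(\underline A_P\oplus\underline O_P\{\eta\}\bigr)\big/\{j-\theta(j):j\in\underline J_P\}.
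\]

\begin{proposition}\label{prop:summary}
For an abelian $p$-group $P$,
\[
\upi_kL_{KU_P/p}S_P\cong
\begin{cases}
\AJ_P\otimes\Z_p & p\text{ odd},\ k=0,\\[2pt]
\underline M_P\otimes\Z_2 & p=2,\ k=0,\\[4pt]
\dfrac{\underline A_P/2\oplus\ucok_2\{k+1\}}{\{x-\theta_k(x):x\in\underline I_P\}} & p=2,\ k\equiv1 \bmod 8,\\[10pt]
\underline O_P & p=2,\ k\equiv2 \bmod 8,\\[2pt]
\ucok_p\{k+1\} & \text{otherwise.}
\end{cases}
\]
In degree zero, the Hurewicz map is the evident map from $\underline A_P$.
\end{proposition}

\begin{proof}
Outside the second and third cases, one end of \eqref{eq:ses} vanishes by Lemma~\ref{lem:psi}. In the second case, consider the map $(x,y)\mapsto h(x)+\partial y$ on $(\underline A_P\otimes\Z_2)\oplus\underline O_P\{\eta\}$. It is onto because $\underline A_P\otimes\Z_2\to\uker_2\{0\}$ is onto. Its kernel consists of the elements $j-\theta(j)$ with $j\in\underline J_P\otimes\Z_2$. The third case follows in the same way from the map $(x,y)\mapsto h(x)\mu_d+\partial y$.
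\end{proof}

\section{The homotopy Mackey functors of $L_{KU_G}S_G$}\label{sec:main}

As in \cite{BGS,CFGMS,Li}, we finish with an arithmetic square. We construct it directly, so that the rationalization of $L_{KU_G}S_G$ need not be known in advance.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Y_p=L_{KU_G/p}S_G$, $\widehat Y=\prod_pY_p$ and $\underline M=\underline M_{N_2}\otimes\AJ_{G/N_2}$. The functor $\underline M$ has finitely generated values and receives a map from $\underline A_G$. By \eqref{eq:AJ}, it is an extension of $\AJ_G$ by a functor killed by $2$. Propositions~\ref{prop:reduction} and~\ref{prop:summary}, Lemma~\ref{lem:psi} and \eqref{eq:AJ} give the following facts.
\begin{enumerate}
\item We have $\upi_0Y_p\cong\underline M\otimes\Z_p$ for all $p$, compatibly with the maps from $\underline A_G$. Hence $\upi_0\widehat Y\cong\underline M\otimes\widehat\Z$.
\item The functor $\upi_{-1}\widehat Y\cong\prod_p(\ucok_p\{0\}\otimes\AJ_{G/N_p})$ is torsion-free, and $\upi_{-2}\widehat Y=0$.
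\item For $k\ne0,-1$, the functor $\upi_kY_p$ has finite values, and it vanishes when $p\nmid2|G|$ and $p-1>|k|$. Hence $\upi_k\widehat Y_\Q=0$.
\end{enumerate}

Let $e\in A(G)\otimes\Q$ be the idempotent with mark $1$ at cyclic subgroups and mark $0$ elsewhere. The homotopy of $e(S_G)_\Q$ is $\AJ_G\otimes\Q=\underline M\otimes\Q$, in degree zero. The element $1-e$ lies in $J(G)\otimes\Q$, so by (1) it maps to zero in the ring $\pi_0^G\widehat Y_\Q$. Thus $e\widehat Y_\Q=\widehat Y_\Q$. Form the pullback
\[
\begin{tikzcd}
Y\arrow[r]\arrow[d]&\widehat Y\arrow[d]\\
e(S_G)_\Q\arrow[r]&e\widehat Y_\Q.
\end{tikzcd}
\]
The natural map $X\to eX_\Q$, applied to $S_G\to\widehat Y$, gives a map $S_G\to Y$. We claim that it is a $KU_G$-localization.

If $X$ is $KU_G$-acyclic, then $eX_\Q\simeq*$ by (B). So the two lower corners are $KU_G$-local. The same holds for $\widehat Y$, and hence for $Y$. Next, $Y/p\simeq\widehat Y/p\simeq Y_p/p$ for each $p$, and $Y_\Q\simeq e(S_G)_\Q$. Using (B) again, we see that $KU_G\to KU_G\wedge Y$ is an equivalence modulo every prime and rationally. It is therefore an equivalence, which proves the claim.

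Now consider the Mayer--Vietoris sequence of the square. In degree zero, the bottom map is determined by its compatibility with $\underline A_G$. So the sequence contains the map
\[
(\underline M\otimes\widehat\Z)\oplus(\underline M\otimes\Q)\longrightarrow\underline M\otimes\widehat\Z\otimes\Q
\]
obtained by tensoring $\underline M$ with the exact sequence of flat groups
\[
0\to\Z\to\widehat\Z\oplus\Q\to\widehat\Z\otimes\Q\to0.
\]
This map is onto with kernel $\underline M$, so $\upi_0Y\cong\underline M$ by (3). By (2), the map $\upi_{-1}\widehat Y\to\upi_{-1}\widehat Y\otimes\Q$ is injective. Hence $\upi_{-1}Y=0$ and $\upi_{-2}Y\cong\Q/\Z\otimes\upi_{-1}\widehat Y$. In all other degrees $\upi_kY\cong\upi_k\widehat Y$ by (3).
\end{proof}

\section{The splitting by equivariant Morava $K$-theories}\label{sec:morava}

In this section $G$ is any finite group and $p$ is a prime. For $H\subset G$, let $K(H,1)=G/H_+\wedge\widetilde{E\mathcal F}_{H\not\subset}\wedge K(1)$. Its geometric fixed points are nonzero sums of copies of $K(1)$ at the conjugates of $H$, and are trivial elsewhere.

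\begin{theorem}[{\cite[Theorem 1.5]{Li}}]\label{thm:split}
Let $C$ run over the conjugacy classes of cyclic subgroups of $G$ of order prime to $p$. For every $G$-spectrum $X$,
\[
L_{KU_G/p}X\simeq L_{\bigvee_CK(C,1)}X\simeq\bigvee_CL_{K(C,1)}X.
\]
\end{theorem}

\begin{proof}
Write $O^p(L)$ for the smallest normal subgroup of $L$ of $p$-power index. By Dress's theorem \cite{Dress}, \cite[Chapter 1]{tD}, the unit of $A(G)_{(p)}$ is a sum of orthogonal idempotents $e_H$, indexed by the conjugacy classes of subgroups with $O^p(H)=H$. The mark of $e_H$ at $L$ is $1$ if $O^p(L)$ is conjugate to $H$, and is $0$ otherwise.

Put $Z=KU_G/p$, so that $Z\simeq\bigvee_He_HZ$. A group $C$ of order prime to $p$ has $O^p(C)=C$. Comparing geometric fixed points, we find that $e_HZ$ is Bousfield equivalent to $K(H,1)$ if $H$ is cyclic of order prime to $p$, and is trivial otherwise. This gives the first equivalence.

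Since $L_ZX$ is $p$-local, we also have $L_ZX\simeq\bigvee_He_HL_ZX$. It remains to identify $e_HL_ZX$ with $L_{e_HZ}X$. The composite $X\to L_ZX\to e_HL_ZX$ is an $e_HZ$-equivalence. If $X'$ is $e_HZ$-acyclic, then $e_HX'_{(p)}$ is $Z$-acyclic, and so
\[
[X',e_HL_ZX]^G\cong[e_HX'_{(p)},L_ZX]^G=0.
\]
Thus $e_HL_ZX$ is $e_HZ$-local.
\end{proof}

\end{document}
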